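\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname{esssup}}
\newcommand{\DeltaD}{\Delta^{\rm d}}
\newcommand{\Ht}{\widetilde H_t}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Parabolic Anderson model: a short proof]{A short proof of the long-time asymptotics in the parabolic Anderson model with bounded potential}
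\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Biskup and K\"onig on the equation $\partial_tu=\kappa\Delta u+\xi u$ on $\Z^d$ with an i.i.d.\ potential that is bounded from above. The moment asymptotics, the Lifshitz tails and the almost-sure asymptotics are obtained with their sharp constants and under the original hypotheses, hard traps included. No large-deviation principle for local times and no enlargement of obstacles is used. Instead, an inequality at a single lattice site lets us exchange the expectation with the supremum in the Rayleigh--Ritz formula. The almost-sure lower bound follows by revealing the potential one box at a time.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Model and motivation}
A random walk that is killed at random, site-dependent rates survives for a long time by finding a large region where these rates are unusually small. Its survival probability solves the parabolic Anderson model
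\begin{equation}\label{PAM}
\partial_tu(t,z)=\kappa\DeltaD u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=1,\qquad t>0,\ z\in\Z^d.
\end{equation}
Here $\kappa>0$, $\DeltaD f(z)=\sum_{y\sim z}(f(y)-f(z))$, and the $\xi(z)\in[-\infty,0]$ are i.i.d. We write $\prob$ and $\langle\,\cdot\,\rangle$ for probability and expectation with respect to $\xi$.

Biskup and K\"onig \cite{BK} determined the decay of $u(t,0)$, both of its moments and almost surely, for a large class of such potentials. The purpose of this paper is to prove their theorems by more elementary means. Apart from textbook facts, the only result we import is a bound on distances in supercritical percolation clusters. It is needed only for the almost-sure lower bound in $d\ge2$, where \cite{BK} also imports such a bound.

\subsection{Assumptions}
Throughout, $\xi(0)$ is non-degenerate and $\esssup\xi(0)=0$. Let $H(s)=\log\langle e^{s\xi(0)}\rangle$ for $s\ge0$, with the convention $0\cdot\infty=0$.

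\medskip\noindent\textbf{Scaling Assumption.} \emph{There are $A\in(0,\infty)$, $\gamma\in[0,1)$ and a non-decreasing function $t\mapsto\alpha_t\in(0,\infty)$ such that, locally uniformly in $y\in(0,\infty)$,}
\begin{equation}\label{scaling}
\Ht(y):=\frac{\alpha_t^{d+2}}t\,H\Bigl(\frac t{\alpha_t^d}\,y\Bigr)\longrightarrow-Ay^\gamma,\qquad t\to\infty.
\end{equation}

In the language of \cite{BK}, this says that $H$ is in the $\gamma$-class with $\gamma<1$. It is assumed in all statements below. We abbreviate
\[
\nu=\frac{1-\gamma}{d+2-d\gamma},\qquad\theta=1-2\nu,\qquad\beta=\frac{2\nu}\theta,\qquad
a_t=\frac t{\alpha_t^2},\qquad m_t=\frac t{\alpha_t^{d+2}},\qquad s_t=\frac t{\alpha_t^d}.
\]

\begin{proposition}\label{P:scaling}
We have $\liminf_{t\to\infty}m_t>0$, and $\alpha_{pt}/\alpha_t\to p^\nu$ for every $p>0$.
\end{proposition}

Thus $\alpha_t$ and $a_t$ vary regularly with the positive indices $\nu$ and $\theta$. They have asymptotic inverses \cite[Theorem~1.5.12]{BGT}: there are functions $\alpha^{-1}(r)$ and $b_t$, tending to infinity, with
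\begin{equation}\label{bt}
\alpha_{\alpha^{-1}(r)}\sim r\qquad\text{and}\qquad b_t/\alpha_{b_t}^2\sim\log t.
\end{equation}
Any such choice may be used below, in particular the exact inverses when they exist.

The results are stated next. Section~\ref{S:heur} explains the idea and its relation to the literature. Section~\ref{S:prelim} collects elementary facts, and the theorems are proved in Sections~\ref{S:mom} and~\ref{S:as}.

\subsection{Main results}
\subsubsection{Fundamental objects}
We write $\supp G=\{G\ne0\}$ and $\|\cdot\|$ for the norm in $L^2$ or $\ell^2$. Let $\cG=C_{\rm c}(\R^d)\cap W^{1,2}(\R^d)$, and put
\begin{gather}
\cV(G)=A\int_{\supp G}|G|^{2\gamma},\qquad\cE(G)=\kappa\|\nabla G\|^2+\cV(G),\notag\\
\chi=\inf\{\cE(G)\colon G\in\cG,\ \|G\|=1\}.\label{chi}
\end{gather}
Let $C^-(R)$ be the set of continuous functions $\psi\colon[-R,R]^d\to(-\infty,0]$. For such $\psi$ define
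\begin{align*}
\cL_R(\psi)&=\sup\bigl\{(\psi,G^2)+\cV(G)\colon G\in C([-R,R]^d),\ \supp G\subset\supp\psi\bigr\},\\
\lambda_R(\psi)&=\sup\bigl\{(\psi,G^2)-\kappa\|\nabla G\|^2\colon G\in\cG,\ \|G\|=1,\ \supp G\subset\supp\psi\bigr\},
\end{align*}
so that $\lambda_R(0)=-\infty$. Finally, let
\begin{equation}\label{tchi}
\tchi=\inf\bigl\{-\lambda_R(\psi)\colon R>0,\ \psi\in C^-(R),\ \cL_R(\psi)\le d\bigr\}.
\end{equation}
These are the constants of \cite{BK}, where they are written in terms of $f=G^2$.

\begin{proposition}\label{P:chi}
Both $\chi$ and $\tchi$ lie in $(0,\infty)$, and $\tchi=\theta\chi\,(2\nu\chi/d)^\beta$.
\end{proposition}

\subsubsection{Moment asymptotics}
The three theorems that follow are Theorems~1.2, 1.3 and~1.5 of \cite{BK}.

\begin{theorem}\label{T:mom}
For every $p\in(0,\infty)$,
\[
\lim_{t\to\infty}\frac{\alpha_{pt}^2}{pt}\log\bigl\langle u(t,0)^p\bigr\rangle=-\chi.
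\]
\end{theorem}

\subsubsection{Lifshitz tails}
Let $Q_R=[-R,R]^d\cap\Z^d$. Let $N_R(E)$ count the Dirichlet eigenvalues of $-\kappa\DeltaD-\xi$ in $\{z\in Q_R\colon\xi(z)>-\infty\}$ that are at most $E$. The integrated density of states is the non-random limit $n(E)=\lim_{R\to\infty}(2R)^{-d}N_R(E)$; see \cite{CL}.

\begin{theorem}\label{T:Lif}
We have
\[
\lim_{E\downarrow0}\frac{\log n(E)}{E\,\alpha^{-1}(E^{-1/2})}=-\frac{2\nu}{1-2\nu}\bigl[(1-2\nu)\chi\bigr]^{\frac1{2\nu}}.
\]
\end{theorem}

\begin{remark}
In the preprint of \cite{BK} the last exponent is misprinted as $-1/(2\nu)$. The sign above agrees with the form in which the case $\gamma=0$ is quoted in \cite{SM}.
\end{remark}

\subsubsection{Almost-sure asymptotics}
Let $p_{\rm c}(d)$ be the threshold of site percolation on $\Z^d$. Under the hypotheses of the next theorem, $\{z\colon\xi(z)>-\infty\}$ almost surely has a unique infinite component $\cC_\infty$.

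\begin{theorem}\label{T:as}
If $d\ge2$, assume that $\prob(\xi(0)>-\infty)>p_{\rm c}(d)$. If $d=1$, assume that $\langle\log(-\xi(0)\vee1)\rangle<\infty$. Then, almost surely on $\{0\in\cC_\infty\}$,
\[
\lim_{t\to\infty}\frac{\alpha_{b_t}^2}t\log u(t,0)=-\tchi.
\]
\end{theorem}

\section{Heuristics and literature remarks}\label{S:heur}

\subsection{Heuristic derivation}
To leading order, $u(t,0)$ equals $e^{t\lambda}$, where $\lambda$ is the principal eigenvalue of $\kappa\DeltaD+\xi$ in a large box. By the Rayleigh--Ritz formula,
\[
\langle e^{t\lambda}\rangle=\Bigl\langle\,\sup_{\|g\|=1}e^{t(\xi,g^2)-t\kappa\|\nabla g\|^2}\Bigr\rangle.
\]
If the supremum stood outside the expectation, independence and a Riemann sum would give $e^{-\chi a_t}$. So the task is to exchange the two.

In a box of side $R\alpha_t$, the relevant functions $g$ are covered by a bounded number of $\ell^2$-balls of radius $\delta$. The obstacle is that $t(\xi,g^2)$ is far from constant on such a ball. A function $g$ may dip at the traps, which changes $t(\xi,g^2)$ by much more than $a_t$, or even by an infinite amount.

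We deal with this by replacing the constraint that $g$ lie in the ball by a quadratic penalty. The supremum then factorizes over the sites. At each site, either $g$ is nearly as large as the center of the ball, or it pays the penalty. After taking the expectation, the second alternative is negligible. This is Lemma~\ref{L:key}.

\subsection{Relation to earlier work}
For Bernoulli traps, the moment asymptotics is due to Donsker and Varadhan \cite{DV}. The almost-sure asymptotics is due to Antal \cite{A}, who used Sznitman's enlargement of obstacles \cite{S}. The proof of Theorem~\ref{T:mom} in \cite{BK} rests on the large-deviation principle of \cite{DV} for rescaled local times, on Varadhan's lemma, and on truncated variational problems, with separate arguments for $\gamma=0$ and $\gamma>0$. The later treatment of almost bounded potentials in \cite{HKM} also works with local times. Here Lemmas~\ref{L:net} and~\ref{L:key} replace all of this, for all $\gamma\in[0,1)$ at once.

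The closest earlier simplification known to us is that of Fukushima \cite{F}. He takes the Lifshitz tail as given and derives the almost-sure upper bound from it; Subsection~\ref{SS:asup} is the Borel--Cantelli argument of \cite{BK,F}. His general lower bound loses a constant factor and excludes hard traps. The sharp lower bound in \cite{BK} produces a prescribed shape of the potential, in three separate cases. It then connects that shape to the origin by a second-moment argument with decorrelation estimates for the infinite cluster. We keep the strategy of traveling to a favorable box, but we never prescribe a shape, and an exploration makes the trials conditionally independent.

Several ingredients are borrowed, although we prove them. The arguments for Propositions~\ref{P:scaling} and~\ref{P:chi} are condensed from \cite{BK}. Lower bounds from a single test function are classical; see Pastur \cite{P}. Lemma~\ref{L:loc} is a form of the eigenvalue comparison of \cite{GK,BK}, and its proof is Lieb's averaging over translations \cite{L}. Reduction to finitely many test functions is a familiar device; compare Merkl and W\"uthrich \cite{MW} on weak Poissonian potentials. The quadratic penalty is the Moreau--Yosida regularization, and cutting off small values of a test function appears in \cite[Section~3.4]{BK}. Lemma~\ref{L:tail} is the usual G\"artner--Ellis argument, used in a similar way in \cite[Section~4.3]{BK}. What we believe to be new is Lemma~\ref{L:key} and the use of the exploration in Subsection~\ref{SS:explore}.

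\section{Preliminaries}\label{S:prelim}

\subsection{Feynman--Kac formula and Dirichlet eigenvalues}
Let $X$ be the random walk with generator $\kappa\DeltaD$. For $Q\subset\Z^d$ put
\[
u_Q(t,z)=\E_z\Bigl[e^{\int_0^t\xi(X(s))\,ds}\,\one\{X([0,t])\subset Q\}\Bigr].
\]
This function solves \eqref{PAM} in $Q$ with zero boundary values, and $u=u_{\Z^d}$. It is non-increasing in $t$ and non-decreasing in $Q$ and in $\xi$. For finite $Q$ we have $u_Q(t,\cdot)=e^{t\mathfrak h_Q}\one$, where $\mathfrak h_Q$ is the Dirichlet restriction of $\kappa\DeltaD+\xi$ to $\{z\in Q\colon\xi(z)>-\infty\}$. The largest eigenvalue of $\mathfrak h_Q$ is
\begin{equation}\label{RR}
\lambda(Q)=\sup\bigl\{(\xi,g^2)-\kappa\|\nabla g\|^2\colon\|g\|=1,\ \supp g\subset Q\bigr\}\in[-\infty,0],
\end{equation}
where $\|\nabla g\|^2$ is the sum of $(g(y)-g(z))^2$ over the edges $\{y,z\}$ of $\Z^d$.

\begin{lemma}
Let $\rho=1+4d\kappa$ and $t>0$. For finite $Q$,
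\begin{align}
\max_{z\in Q}u_Q(t,z)&\ge e^{t\lambda(Q)},\label{ulow}\\
u(t,0)&\le e^{-t}+(\#Q_{\rho t})^{1/2}e^{t\lambda(Q_{\rho t})}.\label{uup}
\end{align}
For any $Q\subset\Z^d$ and any neighbors $y,z\in Q$,
\begin{equation}\label{step}
u_Q(t,z)\ge\frac{u_Q(t,y)}{2d+|\xi(z)|/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
If $\lambda(Q)>-\infty$, take a principal eigenfunction $g\ge0$ with maximum $1$. Then $u_Q(t,\cdot)\ge e^{t\mathfrak h_Q}g=e^{t\lambda(Q)}g$, which gives \eqref{ulow}.

To leave $Q_{\rho t}$ by time $t$ the walk needs more than $\rho t$ jumps. This has probability at most $e^{-\rho t+2d\kappa(e-1)t}\le e^{-t}$. Together with $\|e^{t\mathfrak h_Q}\one\|\le(\#Q)^{1/2}e^{t\lambda(Q)}$, this proves \eqref{uup}.

Finally, \eqref{step} is trivial if $\xi(z)=-\infty$. Otherwise it follows from
\[
0\ge\partial_tu_Q(t,z)\ge\kappa u_Q(t,y)-(2d\kappa+|\xi(z)|)\,u_Q(t,z).\qedhere
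\]
\end{proof}

\subsection{Power-law scaling}
On $(0,\infty)$, the function $|H(s)|$ is positive and non-decreasing. By Jensen's inequality $|H(s)|/s$ is non-increasing, and its limit is $-\esssup\xi(0)=0$.

\begin{proof}[Proof of Proposition~\ref{P:scaling}]
At $y=1$, \eqref{scaling} reads $|H(s_t)|/s_t\sim A\alpha_t^{-2}$. If $\alpha_t$ were bounded, then $s_t\to\infty$, so the left side would tend to $0$ while the right side would not. Hence $\alpha_t\to\infty$. The same relation now forces $s_t\to\infty$. Therefore $m_t\sim|H(s_t)|/A$ stays away from $0$.

For the second claim it suffices to take $p>1$. Put $r=\alpha_{pt}/\alpha_t\ge1$ and $y=s_{pt}/s_t=pr^{-d}\le p$. Then
\[
Ar^{-2}\sim\alpha_t^2\,\frac{|H(s_{pt})|}{s_{pt}}=\frac{|\Ht(y)|}y\ge\frac{|\Ht(p)|}p\longrightarrow Ap^{\gamma-1}.
\]
So $r$ stays bounded, and $y$ stays in a compact subset of $(0,\infty)$. Thus \eqref{scaling} gives $r^{-2}\sim y^{\gamma-1}=(pr^{-d})^{\gamma-1}$, that is, $r\to p^\nu$.
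\end{proof}

The two monotonicity properties also give $|\Ht(y)|\le|\Ht(1)|(1\vee y)$. Hence there is $m_*>0$ such that, for large $t$,
\begin{equation}\label{crude}
m_t\ge m_*\qquad\text{and}\qquad-2A(1+y)\le\Ht(y)\le0\quad\text{for all }y\ge0.
\end{equation}

\subsection{Relation between $\chi$ and $\tchi$}
\begin{proof}[Proof of Proposition~\ref{P:chi}]
Clearly $\chi<\infty$. Let $G\in\cG$ be normalized, and put $S=\cV(G)/A$ and $v=(|G|-1)_+$. Then $\||G|\wedge1\|^2\le S$. Also $|\supp v|\le S$, so $\|v\|_1\le S^{1/2}\|v\|$. Nash's inequality $\|v\|^{1+2/d}\le C_d\|\nabla v\|\,\|v\|_1^{2/d}$ now yields
\[
1\le\||G|\wedge1\|+\|v\|\le S^{1/2}+C_dS^{1/d}\|\nabla G\|.
\]
So $S$ and $\|\nabla G\|$ cannot both be small, and $\chi>0$.

Next we show that
\begin{equation}\label{dual}
\chi=\inf\bigl\{\cL_R(\psi)-\lambda_R(\psi)\colon R>0,\ \psi\in C^-(R)\bigr\}.
\end{equation}
Every $G$ admissible for $\lambda_R(\psi)$ is admissible for $\cL_R(\psi)$, which gives ``$\le$''. Conversely, let $G\in\cG$ be normalized and supported in $[-R,R]^d$. Put $f=G^2$ and $\psi=-A\gamma(f+\delta)^{\gamma-1}-\delta f$ with $\delta>0$. By concavity, $Ay^\gamma+\psi y\le A(1-\gamma)(f+\delta)^\gamma$ for all $y>0$. Using this to bound $\cL_R(\psi)$, and testing $\lambda_R(\psi)$ with $G$, we get
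\[
\cL_R(\psi)-\lambda_R(\psi)\le\kappa\|\nabla G\|^2+A\int_{\supp\psi}(f+\delta)^\gamma+\delta\int f^2.
\]
As $\delta\downarrow0$, this tends to $\cE(G)$; note that $\supp\psi=\supp G$ if $\gamma=0$. This proves \eqref{dual}.

For $b>0$ let $\psi_b=b^{-2}\psi(\cdot/b)$. Substituting $b^{1/(1-\gamma)}G(\cdot/b)$ and $b^{-d/2}G(\cdot/b)$ for $G$ shows, respectively, that
\[
\cL_{bR}(\psi_b)=b^{2/\beta}\cL_R(\psi),\qquad\lambda_{bR}(\psi_b)=b^{-2}\lambda_R(\psi).
\]
So the infimum $\Phi(y)$ of $-\lambda_R(\psi)$ over all $R,\psi$ with $\cL_R(\psi)=y$ satisfies $\Phi(y)=\Phi(d)(d/y)^\beta$ for $y>0$. Moreover $\cL_R(\psi)>0$ if $\psi\not\equiv0$, as one sees by taking for $G$ a small multiple of $\psi$. Hence $\tchi=\Phi(d)$, and \eqref{dual} becomes
\[
\chi=\inf_{y>0}\bigl[y+\tchi\,(d/y)^\beta\bigr].
\]
It follows that $\tchi\in(0,\infty)$. The infimum is attained at $y=2\nu\chi$, which gives the formula.
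\end{proof}

\section{Proof of Theorems~\ref{T:mom} and~\ref{T:Lif}}\label{S:mom}

All three theorems will be deduced from the following estimate.

\begin{proposition}\label{P:main}
Let $p>0$ and $L_t/\alpha_t\to\infty$. As $t\to\infty$,
\begin{align}
\bigl\langle e^{pt\lambda(Q_{L_t})}\bigr\rangle&\ge e^{-(\chi p^\theta+o(1))a_t},\label{mainlow}\\
\bigl\langle e^{pt\lambda(Q)}\bigr\rangle&\le\#Q\;e^{-(\chi p^\theta+o(1))a_t}\quad\text{uniformly in finite }Q\subset\Z^d.\label{mainup}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:mom}]
Take $Q=Q_{\rho t}$. By \eqref{ulow}, shift invariance and \eqref{uup},
\[
(\#Q)^{-1}\bigl\langle e^{pt\lambda(Q)}\bigr\rangle\le\bigl\langle u(t,0)^p\bigr\rangle\le2^pe^{-pt}+2^p(\#Q)^{p/2}\bigl\langle e^{pt\lambda(Q)}\bigr\rangle.
\]
Now apply Proposition~\ref{P:main}, noting that $\log t=o(a_t)$, $a_t=o(t)$ and $a_{pt}\sim p^\theta a_t$.
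\end{proof}

Since $a_{pt}\sim p^\theta a_t$, it suffices to prove Proposition~\ref{P:main} for $p=1$. Replacing $\alpha_t$ by $\lceil\alpha_t\rceil\sim\alpha_t$ affects neither \eqref{scaling} nor the claim. So in the next two subsections $\alpha_t$ is an integer, $t$ is large, and we drop the index $t$ from $\alpha,a,m,s$.

For $G\in C_{\rm c}(\R^d)$ define $G_t(z)=\alpha^{-d/2}G(z/\alpha)$, $z\in\Z^d$. By independence,
\begin{equation}\label{riemann}
\log\bigl\langle e^{t(\xi,G_t^2)}\bigr\rangle=m\sum_z\Ht\bigl(G(z/\alpha)^2\bigr)=a\int\Ht\bigl(G(\lfloor\alpha x\rfloor/\alpha)^2\bigr)\,dx.
\end{equation}

\subsection{The lower bound}
\begin{proof}[Proof of \eqref{mainlow}]
Let $0\le G\in\cG$ be normalized, let $U=\{G>0\}$, and let $F\in C_{\rm c}^\infty(U)$ be normalized. Then $\|F_t\|\to1$ and $\alpha^2\|\nabla F_t\|^2\to\|\nabla F\|^2$. We insert $F_t/\|F_t\|$ into \eqref{RR} and apply \eqref{riemann} to $F/\|F_t\|$.

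For large $t$, the integrand is uniformly bounded and vanishes off $U$. By \eqref{scaling} and the monotonicity of $\Ht$, its lower limit is at least $-A|F|^{2\gamma}$, where $0^0=1$. Hence
\[
\liminf_{t\to\infty}\frac1a\log\bigl\langle e^{t\lambda(Q_{L_t})}\bigr\rangle\ge-\kappa\|\nabla F\|^2-A\int_U|F|^{2\gamma}.
\]
By mollifying and normalizing $(G-\delta)_+$ with small $\delta$, we may let $F\to G$ uniformly and in $W^{1,2}$. The right side then tends to $-\cE(G)$. Finally, optimize over $G$.
\end{proof}

\subsection{The upper bound}
Fix $R\in\N$ and let $B=\{1,\dots,R\alpha-1\}^d$. We use three lemmas. The first reduces an arbitrary set $Q$ to the box $B$. The second covers the relevant test functions in $B$ by finitely many balls. The third handles one ball.

\begin{lemma}\label{L:loc}
For every finite $Q\subset\Z^d$,
\[
\lambda(Q)\le\max_{x\in Q-B}\lambda(x+B)+\frac{\kappa d\pi^2}{R^2\alpha^2}.
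\]
\end{lemma}

\begin{lemma}\label{L:net}
Let $\delta\in(0,1)$. There is a finite set $\cN\subset\cG$, independent of $t$, of functions supported in $[0,R]^d$ with norms in $[1-\delta,1]$, such that the following holds for large $t$. For each normalized $g\in\ell^2(B)$ with $\kappa\alpha^2\|\nabla g\|^2\le\chi$ there is $G\in\cN$ with
\[
\|g-G_t\|\le\delta\qquad\text{and}\qquad\kappa\|\nabla G\|^2\le\kappa\alpha^2\|\nabla g\|^2+\delta.
\]
\end{lemma}

\begin{lemma}\label{L:key}
For every $\eps\in(0,1)$ there is $\delta\in(0,\eps]$ with the following property. Let $G\in\cG$ be supported in $[0,R]^d$, and put
\[
h=\bigl((1-\eps)|G|-\eps\bigr)_+,\qquad Z_t(G)=\sup\bigl\{e^{t(\xi,g^2)}\colon g\in\ell^2(B),\ \|g-G_t\|\le\delta\bigr\}.
\]
Then $\limsup_{t\to\infty}a^{-1}\log\langle Z_t(G)\rangle\le-\cV(h)+2\eps$.
\end{lemma}

\begin{proof}[Proof of \eqref{mainup}]
Given a small $\eps>0$, take $\delta$ from Lemma~\ref{L:key} and then $\cN$ from Lemma~\ref{L:net}. Since $\xi\le0$, test functions with $\kappa\alpha^2\|\nabla g\|^2>\chi$ give at most $-\chi\alpha^{-2}$ in \eqref{RR}. Therefore
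\[
e^{t\lambda(B)}\le e^{-\chi a}+\sum_{G\in\cN}e^{-(\kappa\|\nabla G\|^2-\eps)a}Z_t(G).
\]
For $G\in\cN$, the function $h$ belongs to $\cG$ and satisfies $\|\nabla h\|\le\|\nabla G\|$ and $1-\eps(2+R^{d/2})\le\|h\|\le1$. As $\gamma<1$, this gives
\[
\kappa\|\nabla G\|^2+\cV(h)\ge\cE(h)\ge\|h\|^2\,\cE(h/\|h\|)\ge\bigl(1-\eps(2+R^{d/2})\bigr)^2\chi.
\]
We take expectations, apply Lemma~\ref{L:key} to the finitely many $G$, and let $\eps\downarrow0$. The result is $\langle e^{t\lambda(B)}\rangle\le e^{-(\chi+o(1))a}$. By Lemma~\ref{L:loc} and shift invariance,
\[
\bigl\langle e^{t\lambda(Q)}\bigr\rangle\le\#Q\;\#B\;e^{\kappa d\pi^2a/R^2}\bigl\langle e^{t\lambda(B)}\bigr\rangle.
\]
Since $\#B=e^{o(a)}$ and $R$ is arbitrary, \eqref{mainup} follows.
\end{proof}

It remains to prove the lemmas. We start with the main one.

\begin{proof}[Proof of Lemma~\ref{L:key}]
Choose $N>2A/\eps^2$ so large that $e^{-m_*(N\eps^2-2A)}\le m_*\eps R^{-d}$. Then choose $\delta\le\eps$ with $N\delta^2\le\eps$.

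Let $\|g-G_t\|\le\delta$, and write $y_z=\alpha^{d/2}g(z)$, $v_z=G(z/\alpha)$ and $h_z=h(z/\alpha)$. Then $mN\sum_z(y_z-v_z)^2=aN\|g-G_t\|^2\le\eps a$, and so
\[
e^{t(\xi,g^2)}\le e^{\eps a}\prod_{z\in B}\exp\bigl\{s\xi(z)y_z^2-mN(y_z-v_z)^2\bigr\}.
\]
If $|y_z|\ge h_z$, the factor at $z$ is at most $e^{s\xi(z)h_z^2}$. Otherwise $h_z>0$, and
\[
|y_z-v_z|\ge|v_z|-h_z=\eps(1+|v_z|)\ge\eps(1+h_z),
\]
so the factor is at most $e^{-mN\eps^2(1+h_z^2)}$. Neither bound depends on $g$. Hence
\[
Z_t(G)\le e^{\eps a}\prod_{z\in B}\Bigl(e^{s\xi(z)h_z^2}+e^{-mN\eps^2(1+h_z^2)}\Bigr).
\]
The factors are independent. By \eqref{crude} and the choice of $N$, the one at $z$ has mean
\[
e^{m\Ht(h_z^2)}+e^{-mN\eps^2(1+h_z^2)}\le e^{m\Ht(h_z^2)}\bigl(1+e^{-m(N\eps^2-2A)}\bigr)\le e^{m\Ht(h_z^2)+m\eps R^{-d}}.
\]
Since $m\,\#B\le R^da$, we arrive at
\[
\frac1a\log\langle Z_t(G)\rangle\le2\eps+\int\Ht\bigl(h(\lfloor\alpha x\rfloor/\alpha)^2\bigr)\,dx.
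\]
The integrand is non-positive and tends to $-Ah(x)^{2\gamma}$ wherever $h(x)>0$. Fatou's lemma completes the proof.
\end{proof}

The other two lemmas use the sine basis. For $k\in\N^d$, let $\varphi_k(x)=\prod_{i=1}^d\sqrt{2/R}\,\sin(\pi k_ix_i/R)$ on $[0,R]^d$ and $\varphi_k=0$ elsewhere. The functions $(\varphi_k)_t$ with $k\in B$ form an orthonormal basis of $\ell^2(B)$. They are Dirichlet eigenfunctions of $-\alpha^2\DeltaD$, with eigenvalues $\mu_{k,t}=4\alpha^2\sum_i\sin^2\frac{\pi k_i}{2R\alpha}$. Thus
\begin{equation}\label{sines}
\frac{4|k|^2}{R^2}\le\mu_{k,t}\le\frac{\pi^2|k|^2}{R^2},\qquad\lim_{t\to\infty}\mu_{k,t}=\frac{\pi^2|k|^2}{R^2}=\|\nabla\varphi_k\|^2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L:net}]
Write $g=\sum_kc_k(\varphi_k)_t$, so that $\alpha^2\|\nabla g\|^2=\sum_k\mu_{k,t}c_k^2$. By \eqref{sines}, $\sum_{|k|>M}c_k^2\le\chi R^2/(4\kappa M^2)$. Fix $M\in\N$ so that this bound is at most $\delta^2/2$. For $|k|\le M$, round $c_k$ toward zero to a multiple $c_k'$ of $\delta(2M^d)^{-1/2}$, and put $G=\sum_{|k|\le M}c_k'\varphi_k$.

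These functions $G$ lie in a finite set that does not depend on $t$. We have $\|g-G_t\|\le\delta$ and $\|G\|=\|G_t\|\in[1-\delta,1]$. The gradient bound follows from $|c_k'|\le|c_k|$ and the limit in \eqref{sines}, applied to the finitely many $k$ with $|k|\le M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:loc}]
Let $\eta=(\varphi_{(1,\dots,1)})_t$. By symmetry, $c=\sum_z\eta(z)\eta(z+e)$ is the same for all unit vectors $e\in\Z^d$, and $2d(1-c)=\|\nabla\eta\|^2\le d\pi^2/(R\alpha)^2$.

Let $g$ be normalized and supported in $Q$, and put $g_x=g\,\eta(\cdot-x)$. Then $\sum_xg_x^2=g^2$, and for each edge $\{y,z\}$,
\[
\sum_x\bigl(g_x(y)-g_x(z)\bigr)^2=\bigl(g(y)-g(z)\bigr)^2+2(1-c)g(y)g(z).
\]
Summing over the edges and using $2g(y)g(z)\le g(y)^2+g(z)^2$, we get $\sum_x\|\nabla g_x\|^2\le\|\nabla g\|^2+\|\nabla\eta\|^2$. Hence
\[
(\xi,g^2)-\kappa\|\nabla g\|^2-\kappa\|\nabla\eta\|^2\le\sum_x\bigl[(\xi,g_x^2)-\kappa\|\nabla g_x\|^2\bigr]\le\sum_x\|g_x\|^2\lambda(x+B).
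\]
The weights $\|g_x\|^2$ sum to one and vanish unless $x\in Q-B$.
\end{proof}

\subsection{Proof of Lifshitz tails}
We first turn Proposition~\ref{P:main} into tail estimates. Put $\Lambda(p)=\chi p^\theta$ and, for $x>0$,
\begin{equation}\label{J}
J(x)=\max_{p>0}\bigl[\Lambda(p)-px\bigr]=\beta(\theta\chi)^{\frac1{2\nu}}x^{-1/\beta}=d\,(\tchi/x)^{1/\beta}.
\end{equation}
The last equality is Proposition~\ref{P:chi}.

\begin{lemma}\label{L:tail}
Let $x>0$ and $L_t=\lfloor\alpha_t^{3/2}\rfloor$. As $t\to\infty$,
\begin{align}
\prob\bigl(\lambda(Q)\ge-x\alpha_t^{-2}\bigr)&\le\#Q\;e^{-(J(x)+o(1))a_t}\quad\text{uniformly in finite }Q,\label{tailup}\\
\prob\bigl(\lambda(Q_{L_t})\ge-x\alpha_t^{-2}\bigr)&\ge e^{-(J(x)+o(1))a_t}.\label{taillow}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{mainup} by Markov's inequality. For the second, put $a=a_t$ and $Y=-\alpha_t^2\lambda(Q_{L_t})$. By Proposition~\ref{P:main}, $\langle e^{-paY}\rangle=e^{-(\Lambda(p)+o(1))a}$ for all $p>0$.

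Let $0<\eps<x$ and $y=x-\eps$. Choose $p$ with $\Lambda'(p)=y$, so that $J(y)=\Lambda(p)-py$. For $0<\delta<p$,
\[
e^{-paY}\one\{|Y-y|>\eps\}\le\sum_\pm e^{-(p\pm\delta)aY\pm\delta ay-\delta\eps a}.
\]
The two terms on the right have means $e^{-(\Lambda(p)+\delta\eps+O(\delta^2)+o(1))a}$. For a small fixed $\delta$, these are negligible compared with $\langle e^{-paY}\rangle$. Therefore
\[
e^{-pa(y-\eps)}\prob(|Y-y|\le\eps)\ge e^{-(\Lambda(p)+o(1))a}.
\]
So $\prob(Y\le x)\ge e^{-(J(y)+p\eps+o(1))a}$, and we let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lif}]
For $T>0$ we have $N_R(E)\le e^{TE}\operatorname{tr}e^{T\mathfrak h_{Q_R}}\le e^{TE}\sum_{z\in Q_R}u(T,z)$. For $L\in\N$, the translates of $Q_L$ by $(2L+2)\Z^d$ are disjoint and non-adjacent. By the min-max principle, $N_R(E)$ is at least the number of those inside $Q_R$ whose principal eigenvalue is at least $-E$. Taking expectations and letting $R\to\infty$, we obtain
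\[
(2L+2)^{-d}\,\prob\bigl(\lambda(Q_L)\ge-E\bigr)\le n(E)\le e^{TE}\langle u(T,0)\rangle.
\]
Take $E=x\alpha_t^{-2}$, $L=L_t$ and $T=pt$, with $p$ optimal in \eqref{J}. Then \eqref{taillow} and Theorem~\ref{T:mom} give $\log n(x\alpha_t^{-2})\sim-J(x)a_t$ for every $x>0$.

Now let $E\downarrow0$ and $t=\alpha^{-1}(E^{-1/2})$, so that $\alpha_t^{-2}\sim E$ and $a_t\sim Et$. Since $n$ is monotone and $J$ is continuous, $\log n(E)\sim-J(1)Et$. This is the claim.
\end{proof}

\section{Proof of Theorem~\ref{T:as}}\label{S:as}

Write $\sigma_t=\alpha_{b_t}$. By Proposition~\ref{P:scaling} and \eqref{bt}, we have $\sigma_t\to\infty$ and $\sigma_t^d=a_{b_t}/m_{b_t}=O(\log t)$. By regular variation, $\sigma_{t'}\sim\sigma_t$ whenever $\log t'\sim\log t$. We apply Lemma~\ref{L:tail} at time $b_t$, where its exponential factor becomes $t^{-J(x)+o(1)}$. By \eqref{J}, $J(x)>d$ for $x<\tchi$ and $J(x)<d$ for $x>\tchi$.

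\subsection{The upper bound}\label{SS:asup}
\begin{proof}[Proof of Theorem~\ref{T:as}, upper bound]
Let $0<x<\tchi$. By \eqref{tailup}, the event $\{\lambda(Q_{\rho t})\ge-x\sigma_t^{-2}\}$ has probability at most $t^{d-J(x)+o(1)}$. This is summable along $t=e^n$, $n\in\N$. So almost surely, for large $n$ and $e^{n-1}<t\le e^n$,
\[
\lambda(Q_{\rho t})\le\lambda(Q_{\rho e^n})\le-x\sigma_{e^n}^{-2}=-(x+o(1))\sigma_t^{-2}.
\]
Insert this into \eqref{uup} and let $x\uparrow\tchi$ along a sequence.
\end{proof}

\subsection{The lower bound}
Fix $x>\tchi$. It suffices to show that $\liminf(\sigma_t^2/t)\log u(t,0)\ge-x$ almost surely on $\{0\in\cC_\infty\}$. Since $u$ is non-increasing in $t$, we may restrict $t$ to the integers. Put
\[
\ell=\lfloor\sigma_t^{3/2}\rfloor=t^{o(1)},\qquad r=t/\sigma_t^3=t^{1+o(1)}.
\]
Both are $o(t/\sigma_t^2)$. Partition $\Z^d$ into translates of $Q_\ell$, called \emph{tiles}. By \eqref{ulow} and \eqref{taillow}, each tile $D$ satisfies
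\begin{equation}\label{tile}
\prob\Bigl(\max_{y\in D}u_D(t,y)\ge e^{-xt/\sigma_t^2}\Bigr)\ge t^{-J(x)+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:as} for $d=1$, lower bound]
The interval $Q_r$ contains $t^{1+o(1)}$ tiles. By independence, the event in \eqref{tile} fails for all of them with probability at most $\exp\{-t^{1-J(x)+o(1)}\}$, which is summable. So almost surely, for large $t$, some $y\in Q_r$ has $u(t,y)\ge e^{-xt/\sigma_t^2}$. Applying \eqref{step} along the path from $0$ to $y$ gives
\[
\log u(t,0)\ge-\frac{xt}{\sigma_t^2}-\sum_{z\in Q_r}\log\bigl(2+|\xi(z)|/\kappa\bigr).
\]
The sum is $O(r)$ by the strong law of large numbers.
\end{proof}

Now let $d\ge2$. Choose $K<\infty$ with $p_K:=\prob(\xi(0)\ge-K)>p_{\rm c}(d)$, and call $z$ \emph{open} if $\xi(z)\ge-K$. Let $W(z,n)$ be the set of sites that can be reached from $z$ by an open path with at most $n$ steps. The following statement is proved in Subsection~\ref{SS:explore}.

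\begin{proposition}\label{P:explore}
Let $z\in\Z^d$. Almost surely on the event
\begin{equation}\label{growth}
\liminf_{n\to\infty}n^{-d}\,\#W(z,n)>0,
\end{equation}
we have $\liminf_{t\to\infty}(\sigma_t^2/t)\log u(t,z)\ge-x$.
\end{proposition}

To verify \eqref{growth} we quote the chemical-distance bound. It is due to Antal and Pisztora \cite{AP} for bond percolation. For site percolation see \cite[Theorem~1.3 and Section~2.1]{DRS}; the case of parameter $1$ is trivial.

\begin{theorem}[\cite{AP,DRS}]\label{T:chem}
Consider Bernoulli site percolation on $\Z^d$, $d\ge2$, with a parameter above $p_{\rm c}(d)$. There are $C,c,\zeta>0$ such that, for all $R\ge1$, the following has probability at least $1-Ce^{-c(\log R)^{1+\zeta}}$: any two sites of the infinite cluster that lie in $Q_R$ are joined by an open path with at most $CR$ steps.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:as} for $d\ge2$, lower bound]
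Let $\cC^*\subset\cC_\infty$ be the infinite open cluster. By Theorem~\ref{T:chem} and the Borel--Cantelli lemma, almost surely every $z\in\cC^*$ satisfies $W(z,CR)\supset\cC^*\cap Q_R$ for large $R\in\N$. By the ergodic theorem $\cC^*$ has positive density, so \eqref{growth} holds. Thus, almost surely, the conclusion of Proposition~\ref{P:explore} holds for all $z\in\cC^*$.

If $0\in\cC_\infty$, then $0$ is joined to some $z\in\cC^*$ by a finite path on which $\xi>-\infty$. By \eqref{step}, $u(t,0)/u(t,z)$ is bounded below by a positive number that does not depend on $t$. The claim follows.
\end{proof}

\subsection{The exploration}\label{SS:explore}
\begin{proof}[Proof of Proposition~\ref{P:explore}]
Put $c_K=\log(2d+K/\kappa)$. Let $D(w)$ be the tile containing $w$, and call $w$ \emph{good} if
\[
u_{D(w)}(t,w)\ge\exp\bigl\{-xt/\sigma_t^2-2d\ell c_K\bigr\}.
\]
This event depends only on the potential in $D(w)$. We claim that
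\begin{equation}\label{good}
q:=\min_w\prob(w\text{ is good})\ge t^{-J(x)+o(1)}.
\end{equation}
Let $D=D(w)$. By \eqref{tile} and $\#D=t^{o(1)}$, there is a non-random $y\in D$ such that $u_D(t,y)\ge e^{-xt/\sigma_t^2}$ with probability at least $t^{-J(x)+o(1)}$. Fix a path in $D$ from $w$ to $y$ with at most $2d\ell$ steps. It is open with probability at least $p_K^{2d\ell+1}=t^{o(1)}$, because $\ell=O((\log t)^{3/4})$ when $d\ge2$. Both events are increasing in the independent variables $\xi(\cdot)$, so by Harris' inequality they are positively correlated. If both occur, then $w$ is good by \eqref{step}. This proves \eqref{good}.

Now fix $t$ and reveal the potential one tile at a time. Call a path from $z$ \emph{available} if it has at most $r$ steps, its last site is unrevealed, and all its other sites are revealed and open. At the start, the path with no steps is available. As long as some path is available, take the first one in a fixed enumeration and reveal the tile of its last site $w$. Call this round a success if $w$ is good.

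The site $w$ is determined by the values revealed earlier, and none of these belongs to $D(w)$. So, given the past, each round is a success with probability at least $q$.

When the procedure stops, all of $W(z,r)$ has been revealed. Otherwise a shortest open path from $z$ to an unrevealed site of $W(z,r)$, cut at its first unrevealed site, would be available. Hence, if $\#W(z,r)\ge r^d/\log t$, there are at least $M=r^d/(\#Q_\ell\log t)=t^{d+o(1)}$ rounds. Therefore
\[
\prob\bigl(\#W(z,r)\ge r^d/\log t\text{ and no round is a success}\bigr)\le(1-q)^M\le\exp\bigl\{-t^{d-J(x)+o(1)}\bigr\}.
\]
Since $J(x)<d$, this is summable over $t\in\N$. So, almost surely on \eqref{growth}, there is a success for every large $t$. Applying \eqref{step} along the path of a successful round, we conclude that
\[
\log u(t,z)\ge-c_Kr+\log u(t,w)\ge-\frac{xt}{\sigma_t^2}-c_K(r+2d\ell)=-\bigl(x+o(1)\bigr)\frac t{\sigma_t^2}.\qedhere
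\]
\end{proof}

\end{document}
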